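\documentclass[aps,prb,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Hysteresis and jumps in the $I-V$ curves of strongly disordered arrays of any size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Disordered films on the insulating side of the superconductor-insulator transition, and arrays of quantum dots, show a voltage threshold, hysteresis and multiple current jumps. Kasirer and Meir reproduced these features in an array of islands whose gate charges relax slowly. Their evidence consists of simulations of up to $10\times10$ islands, and analytic results have been limited to one island. Here we prove that the model has hysteresis and arbitrarily many jumps for arrays of any size, normal or superconducting, when the resistance disorder is sufficiently strong. The electrostatic interaction is kept in full. We find a temperature $T_*$ and a voltage $\Delta V_*$, both explicit and bounded independently of the array size, such that below $T_*$, for generic capacitances and background charges, every bias interval longer than $\Delta V_*$ contains a discontinuity of the current. This holds in both sweep directions, and every jump borders a hysteresis loop. We also obtain the low-temperature branches of the $I-V$ curve and their exact mean number, which is exponential in the number of islands. In this regime the possible jump voltages do not depend on the superconducting gap.
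\end{abstract}

\maketitle

\section{Introduction}

Close to the superconductor-insulator transition, insulating films of InO and TiN carry almost no current up to a threshold voltage, where the current rises by orders of magnitude \cite{samb,baturina}. The curves for increasing and decreasing voltage differ, and the rise can break up into more than a hundred steps \cite{cohen}. Switching and hysteresis are also seen in normal quantum-dot arrays \cite{duruoz}.

Electron overheating accounts for one large hysteretic jump \cite{altshuler,ovadia}, and Coulomb blockade in an array of islands accounts for a threshold \cite{middleton}. Kasirer and Meir \cite{km} obtained threshold, hysteresis and multiple jumps together, by coupling each island of an array to a gate through a slow RC circuit. They simulated normal arrays of up to $10\times10$ islands and a superconducting $5\times5$ array, and found that the hysteresis grows with resistance disorder.

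The analytic understanding of this mechanism comes from a single island. Korotkov \cite{korotkov} found multistability and hysteresis in an RC-coupled transistor. Fedorov \emph{et al.} \cite{fedorov} studied an island with a slow dielectric, and obtained multiple loops and, in a two-state approximation, a critical condition for memory. Reference~\cite{km} treats one island at $T=0$. These analyses rest on a self-consistency equation in one variable. With many variables, multistability no longer implies jumps: the state may move continuously around an unstable region, and a rearrangement of charge need not change the current. We know of no result showing that the effect survives in large arrays, or bounding its temperature range or number of jumps.

Here we supply such results for strong resistance disorder. The slow dynamics then becomes a gradient flow at any bias. We show that stability and charge quantization together confine the mean charge of every island to the vicinity of an integer, and that this forces repeated, irreversible jumps of the current. For a square array with junction capacitances close to $C$ and gate capacitance $C_G$, the temperature below which this is guaranteed is
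\begin{equation}
k_BT_*\simeq\frac{e^2}{16C\,(1+5C/C_G)},
\label{eq:square}
\end{equation}
however large the array is.

\section{Model}

We set $e=k_B=1$. The array is a rectangular grid of $N$ islands, whose rows end on two electrodes held at $\pm V/2$. Junction $b$ has capacitance $C_b$ and resistance $R_b$. Each island is connected to a gate at $V_G$ through $R_G$ and $C_G$ in series. For a junction leading from $i$ to $j$, let $\bm d_b=\bm e_i-\bm e_j$, where $\bm e_i$ is the unit vector of island $i$ and is zero for an electrode. Define
\begin{equation}
\mathcal C=\sum_b C_b\,\bm d_b\bm d_b^T,\quad K=\mathcal C^{-1},\quad \rho_b=\bm d_b\cdot K\bm d_b .
\end{equation}
The total capacitance seen across junction $b$ is $1/\rho_b\ge C_b$. The island potentials are
\begin{equation}
\bm v=K(\bm n+\bm Q+\bm q+V\bm c),
\end{equation}
where $\bm n$ holds the carrier numbers, $\bm Q$ the gate charges and $\bm q$ static background charges. The vector $c_i=(C_{iL}-C_{iR})/2$ contains the capacitances to the electrodes. A carrier tunneling from $i$ to $j$ gains the energy $E=v_i-v_j-\rho_b/2$. In a normal array it does so at the rate \cite{ingold}
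\begin{equation}
\Gamma_b=\frac{\gamma(E)}{R_b},\qquad \gamma(E)=\frac{E}{1-e^{-E/T}} .
\label{eq:rate}
\end{equation}
In the slow relaxation limit of Ref.~\cite{km},
\begin{equation}
R_G\dot{\bm Q}=V_G\bm 1-\langle\bm v\rangle-\bm Q/C_G ,
\label{eq:slow}
\end{equation}
where the average is over the stationary distribution of $\bm n$ at fixed $\bm Q$ and $V$. A sweep changes $V$ in small steps, and lets Eq.~(\ref{eq:slow}) settle after each. A weak noise, represented by an arbitrary small extra force, prevents it from resting in an unstable state.

We have added two things to the model of Ref.~\cite{km}. One is the background charge, as in Ref.~\cite{middleton}. The other is a cutoff $|n_i|\le M$, which makes the master equation finite. It may be arbitrarily large and appears in none of our formulas.

To describe strong disorder, divide the islands into a left and a right \emph{bank}, each including its electrode. The junctions joining the banks form the \emph{cut}, and are oriented from left to right. We say that the cut has contrast $\epsilon$ if each bank is connected, and if both ends of every cut junction $b$ are joined to their electrodes, within their banks, by junctions of resistance at most $\epsilon R_b$.

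A line of weak junctions across an otherwise arbitrary array is one example. The exponential disorder of Ref.~\cite{km} is another. Let $R_b=R_0e^{\alpha_b}$, with $\alpha_b$ independent and uniform in $[0,\Lambda]$. If there are $B$ junctions, then with probability at least $1-B^2\ln(1/\epsilon)/\Lambda$ any two resistances differ by a factor of at least $1/\epsilon$. Merge the electrodes, take the spanning tree of least resistance, and assign each island to the electrode at which its tree path ends. A junction outside this tree has the largest resistance on the loop that it closes, since otherwise an exchange would improve the tree. Hence the cut has contrast $\epsilon$, and one junction dominates its conductance. This construction is familiar from linear resistor networks \cite{ahl,read}.

Let $\chi_i=1/2$ on the left bank and $-1/2$ on the right. Measure each potential from that of its own electrode:
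\begin{equation}
\bm u=\bm v-V\bm\chi=K(\bm n+\bm x),
\end{equation}
where $\bm x=\bm Q+\bm q+V(\bm c-\mathcal C\bm\chi)$. Within a bank, the energy gain $\bm d_b\cdot\bm u-\rho_b/2$ equals the decrease of $\frac12\bm u\cdot\mathcal C\bm u$. All such tunneling therefore obeys detailed balance with respect to
\begin{equation}
p_{\bm x}(\bm n)=\exp\frac{f(\bm x)-\frac12(\bm n+\bm x)\cdot K(\bm n+\bm x)}{T}.
\label{eq:gibbs}
\end{equation}
Normalization over $\mathbb Z^N$ defines $f$, which is analytic and has period one in each $x_i$. Appendix~\ref{app:red} shows that the true stationary distribution approaches Eq.~(\ref{eq:gibbs}) for large $M$ and small $\epsilon$. Since $\nabla f=\langle\bm u\rangle$, Eq.~(\ref{eq:slow}) becomes
\begin{align}
R_G\dot{\bm x}&=-\nabla\Phi,\qquad \Phi=f(\bm x)+\frac{|\bm x-\bm y|^2}{2C_G},\label{eq:flow}\\
\bm y&=\bm q+C_GV_G\bm 1-V\bm a ,\nonumber
\end{align}
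with $\bm a=(\mathcal C+C_G)\bm\chi-\bm c$, whose entries satisfy $|a_i|\ge C_G/2$. This is an $N$-dimensional version of Prandtl's model of friction \cite{prandtl}, in which a spring drags a point through a periodic potential. The current is
\begin{align}
I&=\sum_{b\in\rm cut}\frac{I_b(\bm x,V)}{R_b},\quad I_b=\langle J_b(V+\bm d_b\cdot\bm u)\rangle,\label{eq:current}\\
J_b(s)&=\gamma(s-\rho_b/2)-\gamma(-s-\rho_b/2).\nonumber
\end{align}
We write $1/R_c=\sum_{\rm cut}1/R_b$. We assume either that one junction dominates this sum, or that the weights $R_c/R_b$ are fixed and generic.

\section{Results}

\subsection{A Single Island}

Two elementary facts about one island will carry over to the array. Here $K=\rho=1/C_\Sigma$, with $C_\Sigma=C_L+C_R$, and $u=\rho(n+x)$ has weights proportional to $e^{-u^2/2\rho T}$.

The first fact is that the mean potential is bounded:
\begin{equation}
|\langle u\rangle|\le\rho/2 .
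\label{eq:mean}
\end{equation}
Indeed, $d\langle n\rangle/dx=-\rho\,{\rm Var}(n)/T<0$, and by symmetry $\langle n\rangle$ equals $0$ at $x=0$ and $-1/2$ at $x=1/2$. This proves Eq.~(\ref{eq:mean}) for $0\le x\le1/2$, and $\langle u\rangle$ is odd and periodic in $x$. For $T\gg\rho$, Poisson summation gives the much smaller value
\begin{equation}
\max_x|\langle u\rangle|\simeq4\pi T e^{-2\pi^2T/\rho}.
\label{eq:hot}
\end{equation}

The second fact holds for any integer-valued random variable. Since $(n-k)(n-k-1)\ge0$ for integers $n$ and $k$,
\begin{equation}
{\rm Var}(n)\ge t(1-t),
\label{eq:var}
\end{equation}
where $t$ is the distance from $\langle n\rangle$ to the nearest integer.

A stable state has $\Phi''=\rho+1/C_G-\rho^2{\rm Var}(n)/T\ge0$. By Eq.~(\ref{eq:var}), its mean charge cannot be a half-integer when $1/T>4(C_\Sigma+C_\Sigma^2/C_G)$. This is the critical condition found in the two-state approximation in Ref.~\cite{fedorov}. The factor 4 cannot be reduced: for $C_G\ll C_\Sigma$ the relevant temperatures are far below $\rho$, and the largest variance tends to $1/4$. The advantage of the present derivation is that it makes no assumption about which states are occupied.

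\subsection{Normal Array}

Let $S=(\mathcal C+C_G)^{-1}$ and $\kappa_b=\bm d_b\cdot S\bm a$, and define
\begin{align}
\frac1{T_*}&=4\max_i\left[\mathcal C+\mathcal C^2/C_G\right]_{ii},\label{eq:Tstar}\\
\delta&=\tfrac12\left(1-\sqrt{1-T/T_*}\right),\\
\Delta V_*&=\min_{b\in\rm cut}\frac{\rho_b+4\delta/C_G}{\kappa_b}.\label{eq:Vstar}
\end{align}
Our main result is as follows. Fix an array of any size, a cut, $C_G$, $V_G$ and any finite range of bias. For almost all junction capacitances, every $0<T<T_*$ and almost all $\bm q$, every sweep has these properties in the limit of small $\epsilon$, step and noise:
\begin{enumerate}
\item[(i)] The current is given by Eq.~(\ref{eq:current}) on stable steady states of Eq.~(\ref{eq:flow}). It is analytic in $V$ except at finitely many voltages.
\item[(ii)] For either direction of the sweep, every bias interval longer than $\Delta V_*$ contains a discontinuity of the current.
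\item[(iii)] If a sweep jumps at $V_c$, then every sweep through $V_c$ in the opposite direction gives a different current throughout some interval that has $V_c$ as an endpoint.
\end{enumerate}
A sweep over a range $\Delta V$ thus has at least $\Delta V/\Delta V_*-1$ hysteretic jumps. The jumps and loops are already present at small nonzero $\epsilon$, as made precise in Appendix~\ref{app:sweep}. The proof has three steps.

\emph{Stable states have nearly integer charges.} Let $\Sigma$ be the covariance matrix of $\bm n$. Differentiating Eq.~(\ref{eq:gibbs}) gives
\begin{equation}
\nabla^2\Phi=K+1/C_G-K\Sigma K/T .
\end{equation}
In a stable state, including a marginal one, this matrix is positive semidefinite. Multiplying on both sides by $\mathcal C$ gives the matrix inequality
\begin{equation}
\Sigma\le T\left(\mathcal C+\mathcal C^2/C_G\right).
\label{eq:cov}
\end{equation}
The long-ranged interaction $K$ has dropped out, and only local capacitances remain. The diagonal entries give ${\rm Var}(n_i)\le T/4T_*=\delta(1-\delta)$. By Eq.~(\ref{eq:var}), there is an integer vector $\bm k$ with
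\begin{equation}
|\langle n_i\rangle-k_i|\le\delta<1/2\quad\text{for all }i .
\label{eq:lock}
\end{equation}
Hence $\bm k$ is constant along any continuous family of stable states. There is no stable path around the unstable region, whatever the dimension $N$.

\emph{Stable branches are short.} A steady state satisfies $\bm x=\bm y-C_G\langle\bm u\rangle$. Together with $\mathcal C\langle\bm u\rangle=\langle\bm n\rangle+\bm x$, this gives
\begin{equation}
\langle\bm u\rangle=S(\langle\bm n\rangle+\bm y).
\label{eq:steady}
\end{equation}
Now split the configurations into lines $\bm n+\mathbb Z\bm d_b$. Along each line $s=\bm d_b\cdot\bm u$ changes in steps of $\rho_b$, and the energy is $s^2/2\rho_b$ plus a constant. Each line is therefore a single-island problem. Averaging Eq.~(\ref{eq:mean}) over the lines,
\begin{equation}
|\bm d_b\cdot\langle\bm u\rangle|\le\rho_b/2 .
\label{eq:bound}
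\end{equation}
The same argument with $\bm e_i$ gives $|\langle u_i\rangle|\le K_{ii}/2$, so $\nabla f$ is bounded.

Suppose a continuous stable branch spans an interval $\Delta V$. By Eq.~(\ref{eq:lock}), each $\langle n_i\rangle$ changes by at most $2\delta$. Evaluating $(\mathcal C+C_G)S\bm z=\bm z$ at the largest component of $S\bm z$ shows that $\max_i|(S\bm z)_i|\le\max_i|z_i|/C_G$ for any $\bm z$. Thus $\bm d_b\cdot S\langle\bm n\rangle$ changes by at most $4\delta/C_G$, while $\bm d_b\cdot S\bm y$ changes by $-\kappa_b\Delta V$. Equations (\ref{eq:steady}) and (\ref{eq:bound}) then require
\begin{equation}
\kappa_b\Delta V\le\rho_b+4\delta/C_G .
\end{equation}

To bound $\kappa_b$, write $S\bm a=\bm\chi-\bm\varphi$ with $\bm\varphi=S\bm c$. This vector solves $(\mathcal C_{ii}+C_G)\varphi_i=\sum_jC_{ij}\varphi_j$, where $j$ runs over the neighbors of $i$ and $\varphi=\pm1/2$ on the electrodes. Put $C_m=\max_i\mathcal C_{ii}$ and $r=C_m/(C_m+C_G)$. Then $|\varphi_i|\le r\max_j|\varphi_j|$, so $|\varphi_i|\le r^\ell/2$ at distance $\ell$ from the electrodes. Every island at an end of a cut junction contributes at least $(1-r)/2$ to $\kappa_b$, so $\kappa_b>0$. We conclude that, for any cut junction $b$,
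\begin{equation}
\Delta V\le\Delta V_*\le2\left(1+\frac{C_m}{C_G}\right)\left(\frac1{C_b}+\frac2{C_G}\right).
\label{eq:short}
\end{equation}
These first two steps hold for all capacitances and all $\bm q$, including $\bm q=0$.

\emph{Each change of branch is an irreversible current jump.} Call a voltage \emph{exceptional} if some steady state there has $\det\nabla^2\Phi=0$. Appendix~\ref{app:gen} shows that, generically, there are finitely many such voltages, and that at each of them the steady states are finite in number and carry distinct currents. Appendix~\ref{app:sweep} shows that a sweep follows one nondegenerate stable branch between exceptional voltages, and that any discontinuity strictly lowers $\Phi$. This proves (i). By Eq.~(\ref{eq:short}), every interval longer than $\Delta V_*$ contains a discontinuity of the state, and hence of the current. This proves (ii).

For (iii), let an upward sweep jump from $\bm x^-$ to $\bm x^+$, so that $\Phi(\bm x^+)<\Phi(\bm x^-)$. A downward sweep cannot pass from $\bm x^+$ to $\bm x^-$. On at least one side of $V_c$, the two sweeps therefore approach different states, with different currents. By continuity their currents differ on an interval. The opposite direction is identical, and the proof is complete.

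For a square array with nearly equal capacitances, interior islands have $\mathcal C_{ii}\simeq4C$ and $[\mathcal C^2]_{ii}\simeq20C^2$, which gives Eq.~(\ref{eq:square}). A cut junction deep inside the array has $\rho_b\simeq1/2C$ and $\kappa_b\simeq1$. With $C_G=5C$, the value in Fig.~1 of Ref.~\cite{km}, we get $k_BT_*\simeq e^2/32C$. At $k_BT=10^{-3}e^2/C$, consecutive jumps are then at most about $0.51\,e/C$ apart.

We next find all the branches at low temperature. Let
\begin{equation}
\mathcal W=\{\bm u:\ \bm m\cdot\bm u\le\tfrac12\bm m\cdot K\bm m\ \text{ for all }\bm m\in\mathbb Z^N\}.
\end{equation}
A configuration has the lowest energy at fixed $\bm x$ exactly when its $\bm u$ lies in $\mathcal W$. Suppose that no point $\bm u_{\bm k}=S(\bm k+\bm y)$ lies on the boundary of $\mathcal W$. Then, for small $T$, the stable states correspond one to one to the integer vectors $\bm k$ with $\bm u_{\bm k}\in\mathcal W$.

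To see this, put $\bm x_{\bm k}=\bm y-C_G\bm u_{\bm k}$. If $\bm u_{\bm k}$ is inside $\mathcal W$, then $\bm k$ is the unique ground state near $\bm x_{\bm k}$. There $\Phi$ converges, with two derivatives, to a strictly convex quadratic with its minimum at $\bm x_{\bm k}$. This gives exactly one nearby steady state, which is stable. Conversely, stable states lie in a bounded region, so only finitely many $\bm k$ occur. For those with a given $\bm k$, Eqs.~(\ref{eq:cov})--(\ref{eq:steady}) give $p_{\bm x}(\bm k)\to1$ and $\bm x\to\bm x_{\bm k}$, so $\bm k$ is a ground state at $\bm x_{\bm k}$.

As $T\to0$, the current on branch $\bm k$ for $V\ge0$ is therefore
\begin{equation}
I_{\bm k}(V)=\sum_{b\in\rm cut}\frac{\max\left(0,\,V+\bm d_b\cdot\bm u_{\bm k}-\rho_b/2\right)}{R_b}.
\label{eq:branches}
\end{equation}
Inside $\mathcal W$ we have $|\bm d_b\cdot\bm u|<\rho_b/2$. For generic $\bm q$, all branches are thus insulating near $V=0$, and all conduct for $V>\min_{\rm cut}\rho_b$, so there is a threshold. Once the whole cut conducts, each branch has slope $\sum_b(1-\kappa_b)/R_b$, which is exponentially small if the cut is far from the electrodes. Yet the current stays within $\sum_b\rho_b/R_b$ of $V/R_c$. For such a cut, nearly all of the rise takes place in jumps.

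The set $\mathcal W$ is a Wigner-Seitz cell of the lattice $K\mathbb Z^N$, so its volume is $\det K$. Averaging over $\bm q$ in the unit cube turns the number of branches into the volume of $S^{-1}\mathcal W$. At every bias, the mean number of stable branches as $T\to0$ is exactly
\begin{equation}
\overline{\mathcal N}=\frac{\det(\mathcal C+C_G)}{\det\mathcal C}\ge\left(1+\frac{C_G}{C_m}\right)^N .
\label{eq:count}
\end{equation}
The inequality follows from the convexity of $\ln(1+C_G/\lambda)$ in the eigenvalues $\lambda$ of $\mathcal C$, whose mean is at most $C_m$. For a $10\times10$ array with equal capacitances and $C_G=5C$, there are more than $10^{35}$ branches on average.

At high temperature the hysteresis fades, again uniformly in $N$. For large $V$ we have $I_b\simeq V-\rho_b/2+\bm d_b\cdot\langle\bm u\rangle$. Applying Eq.~(\ref{eq:hot}) to each line of configurations bounds the height of any loop in this regime by approximately $\sum_b8\pi Te^{-2\pi^2T/\rho_b}/R_b$.

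Finally, at $V=0$ every junction obeys detailed balance, so Eqs.~(\ref{eq:flow}), (\ref{eq:lock}) and (\ref{eq:count}) hold for \emph{arbitrary} resistances. A long sweep of $V_G$ below $T_*$ must then produce charge jumps, since otherwise Eq.~(\ref{eq:steady}) would make $\langle\bm u\rangle$ unbounded. The memory itself does not require resistance disorder.

\subsection{Superconducting Array}

We use the same rates as Ref.~\cite{km}, those of a high-impedance environment with charging energy $E_c$ \cite{ingold}. Let $P_\nu(E)$ be the normalized Gaussian with mean $\nu^2E_c$ and variance $2\nu^2E_cT$. Cooper pairs tunnel at a rate proportional to $E_J^2P_2(E)$, with $E_J\propto1/R_b$. Quasiparticles tunnel at the rate $\gamma_s(E)/R_b$, where $\gamma_s$ is the convolution
\begin{equation}
\gamma_s=P_1*g*g,\quad g(E)=\frac{|E|\,\Theta(|E|-\Delta)}{\sqrt{E^2-\Delta^2}\,(1+e^{-E/T})}.
\end{equation}
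Here $\Delta$ is the gap and $\Theta$ the step function. All resistances are assumed to exceed a fixed $R_0$, as perturbation theory requires anyway.

The proof of (i)--(iii) uses three properties of $\gamma$, and $\gamma_s$ has all of them. First, it is positive and obeys $\gamma_s(-E)=e^{-E/T}\gamma_s(E)$, because $P_1$ and $g$ obey this relation and convolution preserves it. Second, the Gaussian factor makes it analytic, with at most linear growth, in a strip around the real axis. Third, at large $E$ it equals $E$ minus a nonnegative constant, up to a vanishing error. To check this, write $g=\Theta+g_1$. The function $g_1$ is integrable, and
\begin{equation}
\int g_1\,dE=\lim_{E\to\infty}\left(\sqrt{E^2-\Delta^2}-E\right)=0 .
\end{equation}
The terms containing $g_1$ therefore vanish at large $E$, leaving $\gamma_s(E)=E-E_c+o(1)$.

Pair tunneling within a bank also obeys detailed balance, and leaves Eq.~(\ref{eq:gibbs}) unchanged. Across the cut, $R_b\ge R_0/\epsilon$, so its rate is $O(\epsilon/R_b)$. It is included in Appendix~\ref{app:red} and drops out of $R_cI$ in the limit.

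Statements (i)--(iii) thus hold for superconducting arrays, with the same $T_*$ and $\Delta V_*$. Moreover, $\Phi$ contains neither $\Delta$ nor $E_c$. The gap changes the heights of the jumps, through $J_b$, but not the voltages at which they can occur.

\section{Discussion and conclusion}

The results have several limits. Although $T_*$ and $\Delta V_*$ are controlled by local capacitances, the contrast required depends on the size and the temperature, and we have no useful estimate of it. The simulations of Ref.~\cite{km}, at moderate disorder and finite $R_G$, are not covered by our proof. Neither are samples in which the voltage is shared among many junctions in series and the threshold grows with length. Our lower bound on the number of jumps grows with the bias range, but not with $N$, because we have not bounded how many islands take part in one jump.

Equation~(\ref{eq:slow}) requires the gate charges to be slower than the equilibration of the carriers, which is activated at low temperature. Like Ref.~\cite{km}, it also omits the thermal noise of $R_G$. With that noise the branches are metastable, and hysteresis is observable only where the barriers of $\Phi$ are large compared with $T$.

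The regime we have solved could be built deliberately, as an RC-coupled array crossed by one line of weak junctions. Equations (\ref{eq:Tstar}), (\ref{eq:Vstar}) and (\ref{eq:branches}) then apply directly. Suppressing the gap should change the heights of the jumps and leave their possible positions fixed.

To conclude, hysteresis and repeated jumps in the slow relaxation model are not peculiar to small arrays. With sufficiently strong resistance disorder they occur in generic arrays of every size, in both sweep directions, over a temperature range that does not shrink as the array grows. The reason is that stability limits the charge fluctuations of each island, whereas a continuous change of its charge would require a variance of at least $e^2/4$.

\appendix

\section{Stationary distribution at strong contrast}
\label{app:red}

Fix $M$, $T>0$ and a bounded region of $(\bm Q,V)$. The constants $A_1,A_2,\dots$ may depend on these and on the array, but not on the resistances. Let $p$ be Eq.~(\ref{eq:gibbs}) normalized on the box $|n_i|\le M$. Write the true stationary distribution as $\tilde p=ph$.

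A carrier can be removed from an island with $n_i>-M$ along any simple path to an electrode, without leaving the box and using each junction once. This follows by induction on the length. If the next island is not full, hop there and continue. If it is full, first remove a carrier from it and then hop. Adding a carrier is the reverse process. Tunneling within the banks therefore connects all configurations. Also, a transition across cut junction $b$ can be reproduced by at most $2N$ single-carrier hops within the banks, all through resistances at most $\epsilon R_b$.

Let $W_0$ denote the rates within the banks. By detailed balance, $G(\bm n,\bm n')=p(\bm n)W_0(\bm n\to\bm n')$ is symmetric. The stationary master equation reads
\begin{equation}
\sum_{\bm n'}G(\bm n,\bm n')\,[h(\bm n)-h(\bm n')]=\sigma(\bm n),
\end{equation}
where $\sigma$ is the net inflow of probability from transitions across the cut. This is Kirchhoff's law for a potential $h$ on a network of configurations with conductances $G$.

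Each transition across cut junction $b$ acts as a source and a sink of a current at most $A_1/R_b$. By the maximum principle, the potential that it creates has a range equal to this current times the effective resistance between source and sink. That resistance is at most the resistance of any one path \cite{doyle}, and the path constructed above gives $A_2\epsilon R_b$. Superposing the finitely many transitions and using $\sum ph=1$, we find
\begin{equation}
|h-1|\le A_3\epsilon .
\end{equation}

We also need derivatives. The stationary distribution of a finite master equation is $\tilde p(\bm n)=w_{\bm n}/\sum_{\bm n'}w_{\bm n'}$, where $w_{\bm n}$ is the sum, over spanning trees directed toward $\bm n$, of the products of their rates \cite{schnak}. Thus $w_{\bm n}$ is a combination of finitely many fixed, positive, smooth functions of $(\bm Q,V)$, and the resistances enter only through its positive coefficients. Its first two derivatives are bounded by $A_4w_{\bm n}$, so the second derivatives of $\tilde p$ are bounded uniformly in the resistances. Taylor's formula with a step $\sqrt\epsilon$ now gives $|\nabla(\tilde p-p)|\le A_5\sqrt\epsilon$.

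As $M\to\infty$, the Gaussian sums over the box converge uniformly, with their derivatives, to those over $\mathbb Z^N$. Taking $M$ large and then $\epsilon$ small therefore makes the errors in the force in Eq.~(\ref{eq:flow}), in its first derivatives, and in $R_cI$ as small as we wish.

\section{Distinct states carry distinct currents}
\label{app:gen}

The steady states are the solutions of
\begin{equation}
\bm Y(\bm x)\equiv\bm x+C_G\nabla f(\bm x)=\bm y .
\end{equation}
They remain bounded when $V$ is bounded.

\emph{Generic capacitances.} We claim that for almost all capacitances, $\bm d_b\cdot K\bm m\ne0$ for every junction $b$ and every integer vector $\bm m\ne0$. These are countably many rational functions of the capacitances, so it suffices to show that none vanishes identically. If one did, differentiating with respect to $C_{b'}$ would give
\begin{equation}
(\bm d_b\cdot K\bm d_{b'})(\bm d_{b'}\cdot K\bm m)\equiv0\quad\text{for all }b'.
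\end{equation}
For $b'=b$ the first factor is positive. For $b'\ne b$, merge the electrodes. By Kirchhoff's formula, $(\bm d_b\cdot K\bm d_{b'})\det\mathcal C$ is a sum of distinct monomials $\pm\prod_{l\in F}C_l$, one for each set $F$ of junctions that both $b$ and $b'$ complete to a spanning tree.

Such a set exists. The merged grid stays connected when any vertex is removed, so $b$ and $b'$ lie on a common loop. Delete $b$ from this loop, extend the rest to a spanning tree, and then delete $b'$. The first factor is thus never identically zero. Hence $\bm d_{b'}\cdot K\bm m\equiv0$ for all $b'$, which forces $\bm m=0$ and proves the claim.

\emph{The function $I_b(\bm x,\cdot)$ identifies the state.} At fixed $\bm x$, $I_b$ is analytic in $V$, because $\gamma$ is analytic with linear growth in a strip. Suppose that $\bm Y(\bm x)=\bm Y(\bm x')$, and that $I_b(\bm x,V)=I_b(\bm x',V)$ for all $V$. We show that $\bm x=\bm x'$.

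Let $\mu$ be the difference between the distributions of $s=\bm d_b\cdot\bm u$ at $\bm x$ and $\bm x'$. Then $\int J_b(V+s)\,d\mu(s)=0$ for all $V$. Since $\mu$ has Gaussian tails, it is determined by its moments. If $\mu\ne0$, let $l\ge1$ be the order of its first nonzero moment. Then $\mu$ is the $l$th derivative of a rapidly decaying function $\psi$ with $\int\psi\ne0$. Integration by parts shows that
\begin{equation}
H(V)=\int J_b(V+s)\,\psi(s)\,ds
\end{equation}
has vanishing $l$th derivative, so it is a polynomial. However, $J_b(s)-s$ is bounded and tends to $\mp s_0$ as $s\to\pm\infty$. Here $s_0=\rho_b/2$ in the normal case and $\rho_b/2+E_c$ in the superconducting case. The polynomial $H(V)-V\int\psi$ thus has two different finite limits, which is impossible. Hence $\mu=0$.

The two distributions then have the same atoms, so $\bm d_b\cdot K(\bm x'-\bm x)=\bm d_b\cdot K\bm m$ for an integer vector $\bm m$. For generic capacitances each atom comes from only one configuration. Therefore $p_{\bm x'}(\bm n)=p_{\bm x}(\bm n+\bm m)$ for all $\bm n$. Comparing the terms linear in $\bm n$ in Eq.~(\ref{eq:gibbs}) gives $\bm x'=\bm x+\bm m$. By periodicity $\bm Y(\bm x')=\bm Y(\bm x)+\bm m$, so $\bm m=0$.

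\emph{Generic background charges.} Write $\bm q+C_GV_G\bm 1=\bm z+\tau\bm a$ with $\bm z\perp\bm a$, and let $\Pi$ be the projection perpendicular to $\bm a$. The steady states at all biases form the set
\begin{equation}
Z=\{\bm x:\ \Pi\bm Y(\bm x)=\bm z\}.
\end{equation}
A point of $Z$ is steady at the bias
\begin{equation}
V=\tau-\bm a\cdot\bm Y(\bm x)/|\bm a|^2 .
\label{eq:shift}
\end{equation}
By Sard's theorem, $Z$ is a nonsingular analytic curve for almost all $\bm z$.

The analytic function $D=\det\nabla^2\Phi$ is positive at a minimum of $f$, so its zero set has zero volume. By the coarea formula, for almost all $\bm z$ this set meets $Z$ in zero length. The zeros of $D$ on $Z$ are then isolated, so a bounded range contains finitely many exceptional voltages. Where $D\ne0$, $V$ is a local coordinate on $Z$. It is therefore not constant on any arc, and by analyticity each bias has finitely many steady states.

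Fix such a $\bm z$ and vary $\tau$. By Eq.~(\ref{eq:shift}), this shifts all voltages equally and leaves $Z$ unchanged. The pairs $\bm x\ne\bm x'$ that coexist at an exceptional voltage thus form a countable family independent of $\tau$. For each pair and each cut junction, $I_b(\bm x,V)-I_b(\bm x',V)$ is analytic and not identically zero. It vanishes at the voltage (\ref{eq:shift}) for only countably many $\tau$. For almost all $\bm q$, all these differences are therefore nonzero.

The difference in $R_cI$ is then a linear form in the weights $R_c/R_b$, all of whose coefficients are nonzero. Only finitely many pairs occur in the bias range. None of these forms vanishes if one weight dominates, or if the weights are generic.

\section{Sweeps at finite contrast}
\label{app:sweep}

Take generic parameters as in Appendix~\ref{app:gen}, and a bias range whose endpoints are not exceptional. An \emph{ideal sweep} follows one stable branch of Eq.~(\ref{eq:flow}) between consecutive exceptional voltages. At each of these it is either continuous or passes to a state of strictly lower $\Phi$. There are finitely many ideal sweeps, and the main text proves (i)--(iii) for all of them.

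Given a small $\eta>0$, take $M$ large, and then $\epsilon$, the step and the noise small. We show that every sweep of Eq.~(\ref{eq:slow}) agrees with an ideal sweep, to within $\eta$ in $\bm x$ and in $R_cI$, at all biases farther than $\eta$ from the exceptional voltages. We also show that the jumps stay sharp.

We regard $\Phi$ as a function of $\bm Q$, which is continuous at voltage steps. Because $\nabla f$ is bounded, the flow points strictly inward on a large sphere. We work inside such a sphere containing the initial state, where Appendix~\ref{app:red} applies.

Away from the exceptional voltages, the steady states of Eq.~(\ref{eq:flow}) are uniformly nondegenerate. By the implicit function theorem, each has exactly one nearby counterpart in the true flow, with the same stability, and there are no others. The stable ones attract neighborhoods of a fixed size. With small enough steps and noise, the sweep therefore stays on one branch.

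Now consider the window around an exceptional voltage $V_c$, and let $\Phi_c$ be $\Phi$ at $V_c$. Each branch has a limit at $V_c$, since the steady states there are finite in number. Let $\bm Q_1$ and $\bm Q_2$ be the limits of the branches on which the sweep enters and leaves. The path through the window starts within $\zeta$ of $\bm Q_1$, ends within $\zeta$ of $\bm Q_2$, and obeys
\begin{equation}
|R_G\dot{\bm Q}+\nabla\Phi_c|\le\zeta .
\end{equation}
Here $\zeta$ can be made arbitrarily small by narrowing the window and reducing the other errors. Wherever $|\nabla\Phi_c|>3\zeta$, it follows that
\begin{equation}
\dot\Phi_c\le-\tfrac12|\nabla\Phi_c|\,|\dot{\bm Q}|<0 .
\label{eq:descent}
\end{equation}
Elsewhere $\Phi_c$ lies close to one of its finitely many critical values, in a set whose total length vanishes with $\zeta$. Only levels in that set can be crossed upward. The net rise of $\Phi_c$ along any part of the path is therefore $o(1)$ as $\zeta\to0$.

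If $\bm Q_2\ne\bm Q_1$, the path crosses a fixed spherical shell around $\bm Q_1$ that contains no steady state. There $|\nabla\Phi_c|$ has a positive lower bound, so by Eq.~(\ref{eq:descent}) the crossing lowers $\Phi_c$ by at least a fixed amount independent of $\zeta$. For small $\zeta$ this gives $\Phi_c(\bm Q_2)<\Phi_c(\bm Q_1)$, as an ideal sweep requires.

Finally, each settled state in the window is close to one of the steady states at $V_c$. Their values of $R_cI$ are separated by some $j>0$. If $\bm Q_2\ne\bm Q_1$, at least one voltage step must therefore change the current by more than $j/2R_c$, however small the step is.

\end{document}
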